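\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{Maximum Likelihood Estimation for Phylogenies\\ with Continuous Branch Lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider maximum likelihood estimation of an evolutionary tree with $n$ leaves under the two-state symmetric model. The likelihood can have several local maxima, and maximizing it is NP-hard. Roch and Sly proved that $O(\log n)$ sites suffice for maximum likelihood when the true and the candidate branch lengths are confined to a fixed finite grid. We remove the grid, and every other restriction on the search, for all trees whose mutation probabilities lie between an arbitrary $f>0$ and a small absolute constant. With $\mathrm{poly}(1/f)\log n$ sites, the likelihood has, with high probability, a unique global maximum over all trees and all branch lengths. This maximum has the true topology and lies in a box on which the log-likelihood is strictly concave. Coordinate ascent on that topology, started at an explicit estimator, halves its distance to the maximum in every sweep. The order $\log n$ is optimal.
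\end{abstract}

\section{Introduction}

Evolutionary trees are commonly inferred from aligned sequences by maximizing a likelihood jointly over the topology of the tree and the lengths of its branches \cite{Fel81}. A general account of the subject is given in \cite{Steel16}. This paper asks how long the sequences must be for this procedure to succeed. We work in the simplest standard model, which is due to Cavender, Farris and Neyman.

A \emph{phylogeny} is an unrooted tree $T$ with leaves labeled $1,\dots,n$ and with all internal vertices of degree three. It has $2n-2$ vertices and $2n-3$ edges. A \emph{model} is a pair $(T,p)$ with $p\in[0,\frac12]^{E(T)}$. It generates spins $\sigma_v\in\{\pm1\}$ as follows. One vertex receives a uniform spin, and the spin flips across each edge $e$ independently with probability $p_e$. We write $\eta_e=\eta_e(\sigma)$ for the indicator of this flip. Only the vector $x$ of spins at the leaves is observed, and its law is denoted by $P_{T,p}$. The branch length of $e$ is $-\frac12\log(1-2p_e)\in[0,\infty]$.

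The data are $k$ independent \emph{sites} $x^{(1)},\dots,x^{(k)}$ drawn from $P^*=P_{T^*,p^*}$, where $n\ge3$ and
\begin{equation}\label{eq:fg}
0<f\le p_e^*\le g\qquad\text{for all } e\in E^*:=E(T^*).
\end{equation}
The maximum likelihood estimator (MLE) maximizes
\[
\ell(T,p)\;=\;\frac1k\sum_{j=1}^k\log P_{T,p}(x^{(j)})
\]
over all models. In particular, it makes no use of $f$ or $g$. We abbreviate $\ell(T^*,p)$ to $\ell_*(p)$.

Even on a fixed tree the function $\ell$ can have several maxima \cite{Steel94,CHHP}, and its maximization over all models is NP-hard \cite{CT06,Roch06}. There is also a statistical difficulty. Specially designed algorithms recover $T^*$ from $O(\log n)$ sites when $g$ is small. At that sample size the MLE fits $2n-3$ real parameters to logarithmically many observations, and one has to rule out that a wrong tree wins by overfitting its branch lengths. To our knowledge, it has been open for every $g>0$ whether $O(\log n)$ sites suffice for the MLE.

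Our approach is taken from Zwiernik, Uhler and Richards \cite{ZUR}. For Gaussian models with linear constraints on the covariance matrix, they exhibit a convex region on which the multimodal log-likelihood is strictly concave. They then show that this region is likely to contain three points: the true parameter, the global maximum, and an easily computed estimator. We carry out the same program for phylogenies. Let $I$ be the Fisher information matrix of one site at $p^*$, and put $w_e=\sqrt{I_{ee}}$. We will see that $w_e\ge1$.

\begin{thm}\label{thm:main}
There are absolute constants $g,c_0,C>0$ with the following property. Assume \eqref{eq:fg}, let $0<\delta<\frac12$, and let $k\ge Cf^{-25}\log(n/\delta)$. Then the following hold with probability at least $1-\delta$.
\begin{enumerate}
\item[(i)] The function $\ell_*$ is strictly concave on
\[
\cB=\{p:\ \norm{p-p^*}_\infty\le\rho\},\qquad \rho=c_0f^5.
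\]
\item[(ii)] The function $\ell$ has exactly one global maximizer $(\hat T,\hat p)$ among all models. It satisfies $\hat T=T^*$, $\hat p\in\cB$, and
\[
\max_e\,w_e|\hat p_e-p_e^*|\;\le\;C\sqrt{\log(n/\delta)/k}.
\]
\item[(iii)] Coordinate ascent for $\ell_*$, started at the estimator $\bar p$ of Section~\ref{sec:start}, stays in $\cB$. Every sweep through the edges reduces $\max_e w_e|p_e-\hat p_e|$ by a factor of at least two.
\end{enumerate}
\end{thm}

No method can succeed with $o(\log n)$ sites, because there are $e^{\Omega(n\log n)}$ phylogenies and only $2^{nk}$ data sets. The theorem places no condition on the shape of $T^*$ or on the ratio $g/f$. On the other hand, our constant $g$ is far below the Kesten--Stigum bound recalled in the next section, and we have not tried to optimize the power of $f$.

Section~\ref{sec:prior} reviews earlier work. In Section~\ref{sec:concave} we prove the three parts of Theorem~\ref{thm:main}, as Theorems~\ref{thm:concave}, \ref{thm:global} and~\ref{thm:climb}. A separation inequality for pairs of models is proved in Section~\ref{sec:sep}. We close with a short discussion, and an appendix supplies the bounds on the hidden spins that are used along the way.

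\section{Sequence lengths in phylogenetics}\label{sec:prior}

The consistency of the MLE for fixed $n$ is classical \cite{Chang}. Erd\H os, Steel, Sz\'ekely and Warnow \cite{ESSW} gave a quartet method that needs only polynomially many sites for any fixed $0<f\le g<\frac12$. Steel conjectured that $O(\log n)$ sites suffice when $g$ is below the Kesten--Stigum bound $(1-2^{-1/2})/2\approx0.146$. Mossel \cite{Mossel} proved this for balanced trees and showed that polynomially many sites are needed above the bound. Daskalakis, Mossel and Roch \cite{DMR} treated general trees with discretized branch lengths, and Mihaescu, Hill and Rao \cite{MHR} gave a faster algorithm that needs no discretization. These algorithms do not maximize the likelihood.

For the MLE, the first explicit bounds were exponential in $n$ \cite{SS02}. The result closest to ours is that of Roch and Sly \cite{RS}. They obtain $O(\log n)$ sites throughout the Kesten--Stigum regime, provided that the true branch lengths lie on a fixed finite grid and that the likelihood is maximized over this grid only. They show that a model which differs from the truth in $\Delta$ places can be rejected with error $e^{-ck\Delta}$, and that there are only $n^{O(\Delta)}$ such models. We use this idea in Section~\ref{sec:global}. It does not apply directly to the MLE, which differs from the truth on every edge.

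The geometry of $\ell_*$ was studied by Clancy, Lyu and Roch, for mutation probabilities that are all of the same small order. In \cite{CLR1} they show, by diagonal dominance, that the expected log-likelihood is strongly concave near $p^*$. In \cite{CLR2} they transfer this to $\ell_*$ and deduce that coordinate ascent converges from a sufficiently close starting point. Their sample size is polynomial in $n$ for balanced trees, and their results are local and concern the true topology. Parts (i) and (iii) of Theorem~\ref{thm:main} bring the sample size down to $O(\log n)$ for every tree and supply a starting point. Part (ii) shows that the maximum so found is the global one.

Concavity is also what allows us to dispense with the grid. We will see that at a maximum of the likelihood, $\Delta$ gross errors can cause only $O(\Delta)$ other branch lengths to move appreciably. The remaining branch lengths help a wrong tree and the true tree almost equally.

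\section{Concavity of the log-likelihood function}\label{sec:concave}

From now on $g$ is a sufficiently small absolute constant, and $\Lambda=\log(n/\delta)$. The letters $c,C$ denote positive absolute constants that may change from line to line. A constant factor in front of $\delta$ can be absorbed into them.

The \emph{span} of a set $A$ of leaves is the smallest subtree containing $A$. A \emph{segment} of a forest is a maximal path whose inner vertices have degree two in that forest. The law of $x_A$ is again a model, with one edge for each segment of the span. The flip probability of a segment lies between the maximum and the sum of those of its edges. We call the unordered pair $\{x_A,-x_A\}$ the \emph{shape} of $x_A$. It is a function of the flips on the span of $A$. Hence it is independent of the spins on any subtree that shares no edge with this span.

Let $\nu$ be the conditional law of the spins given $x$ under $(T,p)$, and let $\xi_e=(\eta_e-p_e)/(p_e(1-p_e))$. For every function $\varphi$ of the spins,
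\begin{equation}\label{eq:first}
\partial_e\log P_{T,p}(x)=\nu(\xi_e),\qquad \partial_h\nu(\varphi)=\Cov_\nu(\varphi,\xi_h).
\end{equation}
Since $P_{T,p}(x)$ is affine in each $p_e$, it follows that, for $e\ne h$,
\begin{equation}\label{eq:second}
\partial_e^2\log P_{T,p}(x)=-\nu(\xi_e)^2,\qquad \partial_e\partial_h\log P_{T,p}(x)=\Cov_\nu(\xi_e,\xi_h).
\end{equation}

A \emph{branch} with \emph{base} $v$ is the union of all paths that leave $v$ along a given \emph{first edge}. We estimate $\sigma_v$ from the leaves of a branch by Fitch's rule \cite{Fitch}. Each leaf passes its spin toward the base, and each other vertex passes on the sign of the sum of the values it receives, where $\operatorname{sign}0=0$. The value $z\in\{-1,0,1\}$ that reaches $v$ is the \emph{estimate} of the branch. The following fact is standard.

\begin{lem}\label{lem:fitch}
In every model $z=\sigma_v\zeta$, where $\zeta$ is a function of the flips in the branch. If all flip probabilities are at most $t\le\frac1{25}$, then $\kappa:=\E\zeta\ge1-9t$.
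\end{lem}

\begin{proof}
The first claim holds because $z$ is an odd function of $x$. We show by induction that $\P(\zeta=0)\le5t$ and $\P(\zeta=-1)\le2t$. This is clear for a single edge. Otherwise the first edge is followed by two independent branches. Hence $\P(\zeta=0)\le4t+25t^2\le5t$ and $\P(\zeta=-1)\le t+4t^2+20t^2\le2t$.
\end{proof}

Consider an edge $e=\{u,v\}$. Let $z_1,z_2$ be the estimates of the two other branches at $u$, or $z_1=z_2=x_u$ if $u$ is a leaf. Define $z_3,z_4$ in the same way at $v$, and put $m_{ij}=\E z_iz_j$. Then $m_{12}=\kappa_1\kappa_2$ and $m_{13}=\kappa_1\kappa_3(1-2p_e)$, and similarly for $m_{34}$ and $m_{24}$. In every model for which these moments are positive we therefore have
\begin{equation}\label{eq:four}
p_e\;=\;\frac12\Big(1-\sqrt{\frac{m_{13}m_{24}}{m_{12}m_{34}}}\,\Big).
\end{equation}
The right-hand side is Lipschitz on $[\frac12,1]^4$. If all flip probabilities are at most $6g$, the four moments exceed $\frac34$.

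\subsection{The true parameter and the Fisher information}

For edges $e\ne h$ of $T^*$, let $d(e,h)\ge1$ be the number of vertices on the shortest path joining them, and let $d(e,e)=0$. At most $2^{r+1}$ edges $h$ satisfy $d(e,h)=r$. The next result gives diagonal dominance with constants that do not depend on $f$.

\begin{prop}\label{prop:fisher}
For every edge $e$ we have $1\le I_{ee}\le2/f$ and $\sum_{h\ne e}|I_{eh}|/(w_ew_h)\le\frac18$.
\end{prop}

\begin{proof}
By \eqref{eq:first}, $I_{ee}\le\E\xi_e^2\le2/f$. The statistic $z_1z_3$ is bounded by one, and its mean has derivative $-2\kappa_1\kappa_3$ in $p_e$. The Cram\'er--Rao inequality gives $I_{ee}\ge4\kappa_1^2\kappa_3^2\ge1$. Since $g$ is small, it now suffices to prove that
\begin{equation}\label{eq:offdiag}
|I_{eh}|\le64\,(12\sqrt g)^{r}\,w_ew_h,\qquad r=d(e,h)\ge1.
\end{equation}

Let $v_0,\dots,v_{r+1}$ be the path with $e=\{v_0,v_1\}$ and $h=\{v_r,v_{r+1}\}$. Deleting its edges splits the leaves into $r+2$ groups, one for each $v_i$. The shapes of the groups are independent of one another and of the spins on the path, and their law does not involve $p_e$ or $p_h$. Given its shape, the $i$th group amounts to one sign $y_i$, which differs from $\sigma_{v_i}$ with some probability $\epsilon_i\le\frac12$ determined by the shape. Hence the entries of $I$ indexed by $e,h$ are the expectations of those of $J$, the Fisher information of $y=(y_0,\dots,y_{r+1})$ given the shapes.

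For a branch, let $P_\pm$ be the laws of its leaves given the spin at its base, and let $b=\sum_x\sqrt{P_+(x)P_-(x)}$. For all $s,t\ge0$,
\[
\sqrt{((1-p)s+pt)((1-p)t+ps)}\le\sqrt{st}+\sqrt p\,(s+t).
\]
Thus $b\le b'b''+2\sqrt g$, where $b',b''$ belong to the two branches following the first edge, and $b\le2\sqrt g$ for a single edge. By induction $b\le3\sqrt g$. For the side branch at $v_i$ we have $b=2\,\E\sqrt{\epsilon_i(1-\epsilon_i)}$. Consequently,
\begin{equation}\label{eq:Pi}
\E\sqrt\Pi\le(\tfrac32\sqrt g)^r,\qquad\text{where }\ \Pi=\prod_{i=1}^r\epsilon_i(1-\epsilon_i).
\end{equation}

Now fix the shapes and let $\pi$ be the law of $y$. Put $\alpha=\P(y_0\ne\sigma_{v_1})$ and $\beta=\P(y_{r+1}\ne\sigma_{v_r})$, so that $\partial_e=(1-2\epsilon_0)\partial_\alpha$ and $\partial_h=(1-2\epsilon_{r+1})\partial_\beta$. Let $q_1,\dots,q_{r-1}$ be the flip probabilities between $v_1$ and $v_r$. The $2\times2$ matrix
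\[
M_{st}=\P(\sigma_{v_1}=s,\ \sigma_{v_r}=t,\ y_1,\dots,y_r)
\]
is one half of a product of diagonal matrices and transition matrices, so $\det M=\frac14\Pi\prod_i(1-2q_i)$. Up to the order of the coordinates, $\pi(y)=(1-\alpha,\alpha)M(1-\beta,\beta)^T$. It follows that
\[
\pi\,\partial_\alpha\partial_\beta\pi-\partial_\alpha\pi\,\partial_\beta\pi=\pm\det M.
\]
Since $\sum_y\partial_\alpha\partial_\beta\pi(y)=0$, we obtain $|J_{\alpha\beta}|\le\det M\sum_y1/\pi(y)$.

Let $A$ be the smallest factor by which $\pi(y)$ can be multiplied when $y_0$ is reversed, and define $B$ in the same way for $y_{r+1}$. Let $y^\pm$ be obtained from $y$ by setting $y_0=y_{r+1}=\pm1$. Keeping only the configurations that are constant on $v_1,\dots,v_r$, we find
\[
\pi(y)^2\ \ge\ AB\,\pi(y^+)\pi(y^-)\ \ge\ \tfrac1{64}\,AB\,\Pi\prod_i(1-q_i)^2 .
\]
Therefore $|J_{\alpha\beta}|\le2^{r+3}\sqrt{\Pi/(AB)}$.

By induction along the path, the conditional odds of $\sigma_{v_1}=1$ given $y_1,\dots,y_{r+1}$ are nondecreasing in each $y_i$. So the factor $A$ is attained at $y=\mathbf 1$, and $\pi(\mathbf 1)\ge4^{-r-1}$. Reversing $y_0$ changes $\pi$ by at most $|\partial_\alpha\pi|$. The term of $J_{\alpha\alpha}$ at $(-1,1,\dots,1)$ then gives
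\[
J_{\alpha\alpha}\ge\pi(\mathbf 1)(1-A)^2/A\ge4^{-r-1}(1/A-2).
\]
Hence $(1-2\epsilon_0)^2/A\le4^{r+1}(1+J_{ee})$, and similarly for $B$. Altogether,
\[
|J_{eh}|\le2^{3r+5}\sqrt\Pi\,\sqrt{(1+J_{ee})(1+J_{hh})}.
\]
Adding independent noise to $y_i$ cannot increase Fisher information. Thus $J_{ee}$ and $J_{hh}$ are nonincreasing in the independent variables $\epsilon_1,\dots,\epsilon_r$, whereas $\Pi$ is nondecreasing. The Cauchy--Schwarz inequality and Harris's inequality yield
\[
|I_{eh}|\le2^{3r+5}\,\E\sqrt\Pi\,\sqrt{(1+I_{ee})(1+I_{hh})}.
\]
Together with \eqref{eq:Pi} and $I_{ee},I_{hh}\ge1$, this proves \eqref{eq:offdiag}.
\end{proof}

We next pass to the sample Hessian, uniformly over $\cB$. A net of this box would be far too large for $O(\log n)$ sites. We use instead Proposition~\ref{prop:decay}, whose bounds hold for all parameters at once.

\begin{thm}\label{thm:concave}
Let $c_0$ be sufficiently small and let $k\ge Cf^{-8}\Lambda$. With probability at least $1-\delta$, for every $p\in\cB$ we can write
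\begin{equation}\label{eq:G}
-\partial_e\partial_h\ell_*(p)=w_ew_h\big(\mathbf 1_{e=h}-G_{eh}(p)\big),
\end{equation}
where $G(p)$ is symmetric and its absolute row sums are at most $\frac14$. In particular, $\ell_*$ is strictly concave on $\cB$. On the same event,
\begin{equation}\label{eq:score}
|\partial_e\ell_*(p^*)|\le Cw_e\sqrt{\Lambda/k}\qquad\text{for all }e.
\end{equation}
\end{thm}

\begin{proof}
The score of one site has mean zero and variance $w_e^2$, and it is bounded by $2/f$. So \eqref{eq:score} follows from Bernstein's inequality.

Let $H=-\nabla^2\ell_*$ and $R=\lceil\log(C_1f^{-2})\rceil$. We use the variables $Y_{e,R}$ of Proposition~\ref{prop:decay}(a), and a bar denotes an average over sites. Apply Markov's inequality to $\exp(k\bar Y)$. With probability at least $1-\delta$ we have $\bar Y_{e,0}\le5$ and $\bar Y_{e,R}\le4\exp(-R)+C\Lambda/k$ for all $e$. On $\cB$ we have $p_e(1-p_e)\ge f/4$. For large $C_1$, \eqref{eq:second} therefore gives
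\[
\sum_{h:\,d(e,h)\ge R}|H_{eh}(p)|\le48f^{-2}\,\bar Y_{e,R}\le\tfrac1{16}.
\]

Each row has at most $2^{R+1}\le Cf^{-2}$ other entries. By \eqref{eq:second}, the contribution of one site to $H_{eh}$ is a function of $p_e,p_h$ and of the moments $\nu(\eta_e)$, $\nu(\eta_h)$, $\nu(\eta_e\eta_h)$. Its derivatives are at most $Cf^{-3}$ in the parameters and $Cf^{-2}$ in the moments. By \eqref{eq:first} and Proposition~\ref{prop:decay}(a), each moment changes by at most $12f^{-1}(Y_{e,0}+Y_{h,0})\rho$ between $p^*$ and $p$. Hence $|H_{eh}(p)-H_{eh}(p^*)|\le Cf^{-3}\rho$.

By Hoeffding's inequality, $|H_{eh}(p^*)-I_{eh}|\le Cf^{-2}\sqrt{\Lambda/k}$ for all $e,h$ with probability at least $1-\delta$. It follows that
\[
\sum_{h:\,d(e,h)<R}|H_{eh}(p)-I_{eh}|\le Cf^{-5}\rho+Cf^{-4}\sqrt{\Lambda/k}\le\tfrac1{16}.
\]
The two displayed bounds and Proposition~\ref{prop:fisher} prove \eqref{eq:G}.
\end{proof}

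We will use \eqref{eq:G} in integrated form. If $p,q\in\cB$ and $u_e=w_e(p_e-q_e)$, then
\begin{equation}\label{eq:int}
w_e^{-1}\big(\partial_e\ell_*(p)-\partial_e\ell_*(q)\big)=-u_e+(\bar Gu)_e,
\end{equation}
where $\bar G$ is again symmetric with absolute row sums at most $\frac14$.

\subsection{The global maximum over all phylogenies}\label{sec:global}

Let $(T,p)$ be any model. After choosing a bijection between the internal vertices of $T$ and those of $T^*$, we may regard both as trees on the same vertex set. Call $e\in E^*$ a \emph{$t$-defect} unless $e$ is also an edge of $T$ and $|p_e-p_e^*|\le t$. Let $\Delta_t(T,p)$ be the least number of $t$-defects over all bijections. Thus $\Delta_\rho(T,p)=0$ exactly when $T=T^*$ and $p\in\cB$.

\begin{prop}\label{prop:sep}
There is an absolute constant $c_1>0$ such that, for every $0<t\le f$ and every model $(T,p)$,
\[
\sum_x\sqrt{P^*(x)P_{T,p}(x)}\;\le\;\exp\big(-c_1t^2\Delta_t(T,p)\big).
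\]
\end{prop}

This is a counterpart of the main estimate of Roch and Sly \cite{RS}. We need it for arbitrary competitors, including those with branches of zero or infinite length, and we give a separate proof in Section~\ref{sec:sep}.

For $N\subseteq E^*$, call $(T,p)$ an \emph{$N$-perturbation} if every $e\in E^*\setminus N$ is an edge of $T$ with $p_e^*/2\le p_e\le2p_e^*$. We call these edges \emph{common}. The \emph{repair} of $(T,p)$ is the vector $p'$ on $T^*$ that equals $p$ on the common edges and $p^*$ on $N$.

\begin{thm}\label{thm:global}
If $k\ge Cf^{-25}\Lambda$, then part (ii) of Theorem~\ref{thm:main} holds with probability at least $1-\delta$.
\end{thm}

\begin{proof}
Put $\epsilon=c_2f^2\rho^2$, where $c_2$ is a small constant chosen below. We work on the event of Theorem~\ref{thm:concave}. By \eqref{eq:score} and the bound on $k$, we have $w_e^{-1}|\partial_e\ell_*(p^*)|\le\epsilon/4$ for all $e$.

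By Proposition~\ref{prop:decay}(b) and Markov's inequality, $\bar Y_N\le(8\log(2/f)+1)|N|$ except with probability $\exp(-k|N|)$. We may therefore assume this for all nonempty $N$ at once. By \eqref{eq:first}, every $N$-perturbation with $\ell(T,p)>-\infty$ then satisfies
\begin{equation}\label{eq:grad}
\sum_{e\in E^*\setminus N}\big|\partial_e\ell(T,p)-\partial_e\ell_*(p')\big|\;\le\;Cf^{-2}|N|.
\end{equation}

A global maximizer $(T,p)$ exists by compactness. Suppose that $\Delta=\Delta_\rho(T,p)\ge1$, and let $N$ be the set of defects for an optimal bijection. Then $(T,p)$ is an $N$-perturbation and its repair $p'$ lies in $\cB$. Put $u_e=w_e(p'_e-p_e^*)$. Write $u=a+b$, where $b$ is obtained by truncating each coordinate of $u$ to $[-\epsilon,\epsilon]$. Let $Z$ be the support of $a$.

We first show that $a$ is sparse. The parameters of the common edges lie in $(0,\frac12)$, so $\partial_e\ell(T,p)=0$ for these edges. For $e\in Z$, \eqref{eq:int} gives
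\[
|a_e|+\epsilon=|u_e|\le|\partial_e\ell_*(p')|+\tfrac\epsilon4+|(\bar Ga)_e|+\tfrac\epsilon4 .
\]
Summing over $Z$ and using \eqref{eq:grad}, we obtain
\begin{equation}\label{eq:sparse}
\tfrac34\norm a_1+\tfrac\epsilon2|Z|\;\le\;Cf^{-2}\Delta.
\end{equation}

Next we remove $b$. Division by $w$ is understood coordinatewise. Let $q$ equal $p-b/w$ on the common edges and $p$ on the other edges of $T$. The repair of $q$ is $q'=p^*+a/w$. All models between $p$ and $q$ are $N$-perturbations with finite log-likelihood, so by \eqref{eq:grad},
\[
\ell(T,q)-\ell_*(q')\ \ge\ \ell(T,p)-\ell_*(p')-Cf^{-2}\epsilon\Delta.
\]
The points $p^*+(sa+s'b)/w$ with $s,s'\in[0,1]$ lie in $\cB$. Integrating \eqref{eq:G} over this square gives
\[
\ell_*(q')-\ell_*(p^*)\ \ge\ \ell_*(p')-\ell_*(p^*+b/w)-\tfrac54\epsilon\norm a_1.
\]
We add these two inequalities. Since $\ell(T,p)\ge\ell_*(p^*+b/w)$ by maximality, \eqref{eq:sparse} yields
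\[
\ell(T,q)-\ell_*(p^*)\ge-Cf^{-2}\epsilon\Delta.
\]

The model $(T,q)$ agrees exactly with the truth outside $\Delta+|Z|\le D$ edges, where $D=C_2f^{-2}\Delta/\epsilon$. Round the parameters of these edges up to multiples of $1/(2\lceil\epsilon^{-2}\rceil)$, and call the result $\tilde q$. Each rounding lowers the probability of any spin configuration by a factor of at most $1+\epsilon^2$. Hence, if $c_2$ is small enough,
\begin{equation}\label{eq:rival}
\ell(T,\tilde q)-\ell_*(p^*)\ \ge\ -Cf^{-2}\epsilon\Delta\ \ge\ -\tfrac14c_1\rho^2\Delta.
\end{equation}
Also $\norm{\tilde q-p}_\infty\le2\epsilon\le\rho/2$, which implies $\Delta_{\rho/2}(T,\tilde q)\ge\Delta$.

For a given $\Delta$, the model $(T,\tilde q)$ thus belongs to a deterministic family of at most $(n/\epsilon)^{CD}$ models. Each is obtained by replacing at most $D$ edges of $(T^*,p^*)$ by edges with rounded parameters, and each has $\Delta_{\rho/2}\ge\Delta$. Apply Markov's inequality to the square root of the likelihood ratio. By Proposition~\ref{prop:sep}, a fixed member of the family satisfies \eqref{eq:rival} with probability at most $\exp(-kc_1\rho^2\Delta/8)$. The probability that this happens for some $\Delta\ge1$ and some member is at most
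\[
\sum_{\Delta\ge1}\exp\Big(\Delta\big(Cf^{-14}\log(n/f)-ckf^{10}\big)\Big)\le\delta.
\]

Outside this event every global maximizer has $T=T^*$ and $p\in\cB$. It is unique by strict concavity, and $\nabla\ell_*(\hat p)=0$. Finally, \eqref{eq:int} gives
\[
\tfrac34\max_ew_e|\hat p_e-p_e^*|\le\max_ew_e^{-1}|\partial_e\ell_*(p^*)|,
\]
and \eqref{eq:score} completes the proof.
\end{proof}

\subsection{A starting point for coordinate ascent}\label{sec:start}

Let $\bar p$ be obtained from \eqref{eq:four} on the tree $T^*$ by replacing the four moments with their averages over the sites. Coordinate ascent visits the edges in turn and maximizes $\ell_*$ over $p_e\in[0,\frac12]$, keeping the other parameters fixed. Each step is a one-dimensional concave problem, by \eqref{eq:second}.

\begin{thm}\label{thm:climb}
If $k\ge Cf^{-25}\Lambda$, then part (iii) of Theorem~\ref{thm:main} holds with probability at least $1-\delta$.
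\end{thm}

\begin{proof}
We work on the events of Theorems~\ref{thm:concave} and~\ref{thm:global}. By Hoeffding's inequality we may also assume that $\norm{\bar p-p^*}_\infty\le C\sqrt{\Lambda/k}$. Use the coordinates $u_e=w_e(p_e-\hat p_e)$. The set $\{\norm u_\infty\le\rho/2\}$ lies in $\cB$, and it contains $\bar p$ because $w_e^2\le2/f$.

Suppose that $\norm u_\infty\le r$ with $0<r\le\rho/2$, and that $e$ is updated. By \eqref{eq:int}, the quantity $w_e^{-1}\partial_e\ell_*$ is at most $-r/4$ when $u_e=r/2$ and at least $r/4$ when $u_e=-r/2$. By concavity in $p_e$, the updated value satisfies $|u_e|\le r/2$. After every edge has been visited, $\norm u_\infty\le r/2$.
\end{proof}

\begin{rem}
Any polynomial-time method that returns $T^*$ with high probability from $O(\log n)$ sites, such as that of \cite{MHR}, can be followed by this iteration. For fixed $f$, the combination computes the global MLE to accuracy $2^{-s}$ in time polynomial in $n$, $k$ and $s$, with high probability.
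\end{rem}

\section{Separation of two phylogenies}\label{sec:sep}

In this section we prove Proposition~\ref{prop:sep}. We refer to its left-hand side as the \emph{affinity} of the two laws. The proof looks for two groups of leaves that are siblings in $T$ but not in $T^*$. Their relative sign is independent of the other leaves under the first model, but not under the second.

\subsection{A single disagreement}

\begin{lem}\label{lem:ident}
There is $c_3>0$ with the following property. Let $P=P_{S,p}$ and $Q=P_{S',q}$ be models on the same leaves, with $f\le p_e\le6g$ for all $e$. If $0<t\le f$ and $\TV(P,Q)\le c_3t$, then $S=S'$ and $\norm{p-q}_\infty\le t$.
\end{lem}

\begin{proof}
Suppose that $S\ne S'$. Root both trees at the same leaf, and call the set of leaves below a vertex a cluster. A minimal cluster of $S'$ that is not a cluster of $S$ is a disjoint union $A\cup B$ of two clusters of $S$. These are attached in $S$ at distinct vertices $a$ and $b$.

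Let $z_1,z_3$ be the estimates of the branches of $S$ with leaves $A$ and $B$. Let $z_2,z_4$ be the estimates of the remaining branches at $a$ and $b$ that avoid the path between them. Under $Q$, the products $z_1z_3$ and $z_2z_4$ are independent. Under $P$, their covariance is
\[
\kappa_1\kappa_2\kappa_3\kappa_4\big(1-(\E\sigma_a\sigma_b)^2\big)\ge f.
\]
The two covariances differ by at most $6\TV(P,Q)$, which is a contradiction for small $c_3$. So $S=S'$, and \eqref{eq:four} gives $\norm{p-q}_\infty\le C\,\TV(P,Q)\le t$.
\end{proof}

\subsection{Finding many disagreements}

Fix $Q=P_{T,p}$ and $0<t\le f$. Call a set $A$ of leaves \emph{close} if the laws of $x_A$ under $P^*$ and $Q$ have total variation distance at most $c_3t$. A \emph{clade} of a tree is either its whole leaf set or the set of leaves on one side of an edge.

The following procedure is modeled on the sibling-pair constructions of agreement forests \cite{HJWZ,AS}. It maintains a set $L$ of leaves, a subforest $F$ of $T^*$ whose components are spans and whose leaf set is $L$, and a partition of $L$ into \emph{blocks}. Every block is close, is a clade of its component of $F$, and is a clade of the span of $L$ in $T$. Initially $F=T^*$ and the blocks are single leaves. To \emph{retire} a block is to remove it from $L$ and to replace its component by the span of the leaves that remain in it.

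While $L\ne\emptyset$, apply the first applicable rule.
\begin{enumerate}
\item[(R1)] If a block contains all leaves of its component, retire it.
\item[(R2)] If a segment of $F$ has more than three edges, delete its edges and inner vertices.
\item[(R3)] Choose blocks $A\ne B$ such that $A\cup B$ is a clade of the span of $L$ in $T$. If $A\cup B$ is not a clade of a component of $F$, record a \emph{topological witness} and retire $A$ and $B$. If it is such a clade but is not close, record a \emph{metric witness} and retire $A$ and $B$. Otherwise merge $A$ and $B$ into one block.
\end{enumerate}

The pair in (R3) exists, since contracting the blocks in the span of $L$ in $T$ leaves a binary tree with at least two leaves. A block is formed only when all segments of $F$ have at most three edges. The segments inside its span do not change while its component contains other leaves. Hence (R2) never splits a block, and the stated properties are maintained. Each rule lowers the number of blocks or of edges, so the procedure terminates.

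\begin{lem}\label{lem:count}
If $m_1$ topological and $m_2$ metric witnesses are recorded, then $\Delta_t(T,p)\le36(m_1+m_2)$.
\end{lem}

\begin{proof}
Put $m=m_1+m_2$. Each witness creates at most two vertices of degree two in $F$. Rule (R2) removes at least three such vertices and creates at most two. So (R2) is used at most $2m$ times. Each use adds one component, so (R1) is used at most $2m+1$ times. The number $K$ of retired blocks is therefore at most $4m+1$.

The retired blocks partition the leaves, and their spans are vertex-disjoint both in $T$ and in $T^*$. Each segment of the span of a block in $T^*$ has at most six edges. By Lemma~\ref{lem:ident}, the two spans of a block have the same topology, and corresponding segments have flip probabilities within $t$.

These spans have at least $2n-3K$ segments in total. Each tree has $2n-3$ edges, so in each tree at most $3(K-1)$ of the segments have more than one edge. Hence at least $2n-3-9(K-1)$ segments are single edges in both trees. Match corresponding branching vertices of the spans, and extend this to a bijection in any way. There are then at most $9(K-1)\le36m$ defects.
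\end{proof}

Consider a topological witness, with $F$ as it stands before the retirement. The \emph{stem} of $A$ is the segment of $F$ that separates $A$ from the other leaves of its component. The stems of $A$ and $B$ are vertex-disjoint, since otherwise $A\cup B$ would be a clade of a component. Let $\gamma$ be the shortest path in $T^*$ between the two stems. We call its endpoints $a$ and $b$ the \emph{marks} of the witness.

The mark $a$ is either an inner vertex of the stem of $A$ or a vertex of degree three in $F$. In both cases the two edges at $a$ that are not on $\gamma$ belong to $F$. They start two branches of $F$. One of them has all its leaves in $A$, and the other has no leaf in $A\cup B$. We number these branches $1$ and $2$. In the same way there are branches $3$ and $4$ at $b$, with leaves in $B$ and outside $A\cup B$, respectively. A marked vertex loses an edge of $F$ in the retirement, so no vertex is marked more than three times.

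\begin{lem}\label{lem:select}
One can select at least $cm_1$ topological witnesses with distinct marks, and trim each of their branches to a nonempty union of paths from its base to leaves, such that the trimmed branches are pairwise edge-disjoint and all their segments have at most $27$ edges.
\end{lem}

\begin{proof}
Greedily choose $m\ge cm_1$ witnesses such that marks of different witnesses are at distance at least $40$ in $T^*$. Assign every vertex of $T^*$ to the nearest of the $2m$ marks, breaking ties by a fixed order. This gives $2m$ connected cells, separated by $2m-1$ boundary edges. We keep the witnesses whose two cells each meet at most eight boundary edges. These are at least half of those chosen.

Trim each branch to the paths that lead to leaves in the cell of its base. The results are edge-disjoint. All vertices of a branch within distance $19$ of its base lie in that cell. If none of them is a leaf, the branch has at least $64$ vertices at distance $19$, and one of these has no boundary edge beyond it. So the trimmed branch is nonempty.

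Every branching vertex that drops to degree two accounts for its own boundary edge. A new segment therefore consists of at most nine old ones.
\end{proof}

The path of one witness may still run through the branches of others. The next lemma deals with this.

\begin{lem}\label{lem:order}
For each selected witness $i$, let $\gamma_i$ be its path and let $E_i$ be one of its trimmed branches. The witnesses can be divided into three classes, each of which can be ordered so that $\gamma_i$ and $E_j$ share no edge whenever $i\le j$.
\end{lem}

\begin{proof}
Root $T^*$ at a leaf and draw it in the plane. Suppose that the first edge of $E_i$ leads from its base down to a child $v_i$. The far endpoint of $\gamma_i$ is not in the subtree of $v_i$. Hence both endpoints of $\gamma_i$ precede $v_i$ in the left-to-right preorder, or both precede it in the right-to-left preorder. This gives two classes, and we order each by the corresponding preorder of the $v_i$. For $i\le j$, neither endpoint of $\gamma_i$ lies in the subtree of $v_j$, so $\gamma_i$ avoids $E_j$.

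In the third class, the first edge of $E_i$ leads up from its base $u_i$, and $\gamma_i$ lies below $u_i$. Order this class by decreasing depth of $u_i$. For $i<j$, the first edge of $E_j$ is not below $u_i$. The set $E_j$ is connected and avoids the edge above $u_i$, which belongs to $E_i$. So $E_j$ has no edge below $u_i$.
\end{proof}

\subsection{Combining the disagreements}

\begin{proof}[Proof of Proposition~\ref{prop:sep}]
The sets $A\cup B$ of the metric witnesses have pairwise disjoint spans in both trees. Their shapes are thus independent under both laws, and for each of them the two laws are at total variation distance more than $c_3t$. The affinity cannot decrease on passing to a statistic, is multiplicative over independent coordinates, and is at most $\sqrt{1-\TV^2}$. Hence the affinity of $P^*$ and $Q$ is at most $\exp(-c_3^2t^2m_2/2)$.

Now index the witnesses of Lemma~\ref{lem:select} by $i=1,\dots,m$, in the order in which they were recorded. Let $z_{i1},\dots,z_{i4}$ be the estimates of the trimmed branches. Let $\zeta_{ir}$ and $\kappa_{ir}$ be as in Lemma~\ref{lem:fitch} under the true model, so that $\kappa_{ir}\ge1-243g\ge0.9$. Put
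\[
\mu_i=\E_Q\,z_{i1}z_{i3},\qquad
\psi_i=(z_{i1}z_{i3}-\mu_i)\Big(z_{i2}z_{i4}-\frac{\kappa_{i2}\kappa_{i4}}{\kappa_{i1}\kappa_{i3}}\,\mu_i\Big),\qquad
\Psi=\sum_{i=1}^m\psi_i .
\]

The product $z_{i1}z_{i3}$ is a function of the shape on $A\cup B$. Under $Q$ it is independent of the leaves that remain after $A$ and $B$ are retired. Those leaves determine $z_{i2}z_{i4}$ and all later $\psi_j$. So $\psi_m,\dots,\psi_1$ are bounded martingale differences under $Q$, and Hoeffding's lemma gives
\begin{equation}\label{eq:underQ}
\E_Q\exp(\lambda\Psi)\le\exp(C\lambda^2m).
\end{equation}

Under the true model, let $s_i$ be the product of the spins at the two marks. It is a function of the flips on $\gamma_i$. We have $z_{i1}z_{i3}=s_i\zeta_{i1}\zeta_{i3}$ and $z_{i2}z_{i4}=s_i\zeta_{i2}\zeta_{i4}$. Replacing the four variables $\zeta_{ir}$ by their means, one at a time, we obtain
\[
\psi_i=\bar\psi_i+\sum_{r=1}^4(\zeta_{ir}-\kappa_{ir})V_{ir},
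\qquad
\bar\psi_i=\frac{\kappa_{i2}\kappa_{i4}}{\kappa_{i1}\kappa_{i3}}\,(s_i\kappa_{i1}\kappa_{i3}-\mu_i)^2 .
\]
Here $V_{ir}$ is a function of $s_i$ and of the $\zeta_{ir'}$ with $r'\ne r$, and $|V_{ir}|\le3$.

Fix $r$ and apply Lemma~\ref{lem:order} to the $r$th branches. Within each class, $\zeta_{ir}$ depends on flips that enter neither $V_{ir}$ nor any earlier term. Thus $\Psi-\sum_i\bar\psi_i$ is a sum of twelve martingales with bounded increments.

Moreover $\bar\psi_i\ge\frac12\mathbf 1\{s_i\mu_i\le0\}$. Reveal the spins outward from a leaf of $T^*$. When the second mark of witness $i$ is reached, each value of $s_i$ has conditional probability at least $f$. For $0<\lambda\le\frac1{13}$ it follows that
\[
\E\exp\Big(-13\lambda\sum_i\bar\psi_i\Big)\le\exp(-3\lambda fm).
\]
H\"older's inequality with thirteen factors now gives
\begin{equation}\label{eq:underP}
\E_{P^*}\exp(-\lambda\Psi)\le\exp\big(-\tfrac3{13}\lambda fm+C\lambda^2m\big).
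\end{equation}

By the Cauchy--Schwarz inequality, the squared affinity is at most the product of \eqref{eq:underQ} and \eqref{eq:underP}. Taking $\lambda=cf$, we find that the affinity is at most $\exp(-cf^2m_1)$. Combining this with the bound for metric witnesses and with Lemma~\ref{lem:count} completes the proof.
\end{proof}

\section{Discussion}

We have shown that, for trees with short branches, maximum likelihood with unrestricted branch lengths needs no more sites than any other method, up to a factor that depends only on $f$. As in the Gaussian setting of \cite{ZUR}, one region of concavity contains the truth, the global maximum and a simple estimator. Here this happens although the number of observations is only logarithmic in the number of parameters.

Our result does not contain that of Roch and Sly, who reach the Kesten--Stigum bound and allow more than two states. For continuous branch lengths, the range between our constant $g$ and that bound is not settled here. Both the diagonal dominance in Proposition~\ref{prop:fisher} and the estimate in Lemma~\ref{lem:peierls} require $g$ to be small. The determinant calculation in Proposition~\ref{prop:fisher} is specific to two states.

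It would also be of interest to find the correct dependence on $f$, for which a lower bound of order $f^{-2}$ is known \cite{SS02}. Finally, our hill-climbing guarantee concerns the branch lengths only. We have not analyzed local searches over topologies.

\appendix
\section{Uniform bounds for the hidden spins}

We combine a Peierls estimate with the exchange argument of disagreement percolation \cite{vdB}. Let $\sigma$ be the true spin configuration of one site and $x$ its restriction to the leaves. Fix $N\subseteq E^*$, possibly empty. An internal vertex is a \emph{port} if it is an endpoint of an edge in $N$, and is \emph{free} otherwise. A free vertex has the same three edges in every $N$-perturbation. At most $4|N|$ common edges meet a port.

Take two $N$-perturbations that give $x$ positive probability. Let $\nu,\nu'$ be their conditional laws given $x$, and draw $(\tau,\tau')$ from $\nu\otimes\nu'$. Let $W$ be the set of free vertices at which $\tau$ or $\tau'$ differs from $\sigma$. For a vertex set $U$, let $S_U$ be the union of the connected components of $W$ that meet $U$.

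\begin{lem}\label{lem:peierls}
With the supremum taken over all such pairs of $N$-perturbations,
\[
\E\,\sup\,(\nu\otimes\nu')\big(\exp(2|S_U|)\big)\;\le\;(2/f)^{4|N|}\,2^{|U|}.
\]
\end{lem}

\begin{proof}
Put $\lambda_e=4p_e^*$ if $\eta_e(\sigma)=0$ and $\lambda_e=2/p_e^*$ otherwise. These variables are independent, and $\E\sqrt{\lambda_e}\le4\sqrt g$. For a set $S$ of free vertices, let $\lambda(S)$ be the product of the $\lambda_e$ over all edges with exactly one endpoint in $S$. There are at least $|S|$ such edges.

Let $\mathcal A(S)$ be the event that $\tau=-\sigma$ on $S$ and that $\tau=\sigma$ at the free neighbors of $S$ outside $S$. Reversing $\tau$ on $S$ is injective and affects only the edges that leave $S$. An edge to a free vertex or a leaf contributes at most $\lambda_e$ to the ratio of the old probability to the new one. An edge to a port contributes at most $2/f\le(2/f)^2\lambda_e$. Hence
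\[
\nu(\mathcal A(S))\le(2/f)^{8|N|}\lambda(S),
\]
and the same holds for $\nu'$.

If $S_U=S$, then $\tau\in\mathcal A(S_1)$ and $\tau'\in\mathcal A(S_2)$ for one of the $3^{|S|}$ pairs with $S_1\cup S_2=S$. A probability is at most its fourth root. By the Cauchy--Schwarz inequality,
\begin{align*}
\E\sup(\nu\otimes\nu')(S_U=S)
&\le(2/f)^{4|N|}\sum_{S_1\cup S_2=S}\E\big[\lambda(S_1)^{1/4}\lambda(S_2)^{1/4}\big]\\
&\le(2/f)^{4|N|}(6g^{1/4})^{|S|}.
\end{align*}
A vertex lies in at most $9^s$ connected sets of size $s$. Sum over all $S$ whose components all meet $U$. The expectation in the lemma is then at most
\[
(2/f)^{4|N|}\Big(1+\sum_{s\ge1}\big(54\exp(2)\,g^{1/4}\big)^s\Big)^{|U|},
\]
and the expression in parentheses is at most $2$ for small $g$.
\end{proof}

\begin{prop}\label{prop:decay}
There are nonnegative functions $Y_{e,R}$ and $Y_N$ of $\sigma$ with the following properties.
\begin{enumerate}
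\item[(a)] For $e\in E^*$ and $R\ge0$ we have $\E\exp(Y_{e,R})\le1+4\exp(-R)$. Let $\nu$ be the conditional law under any $(T^*,p)$ with $p^*/2\le p\le2p^*$, and let $\varphi\in\{\eta_e,\eta_h,\eta_e\eta_h\}$. Then
\[
\sum_{h':\,d(e,h')\ge R}|\Cov_\nu(\eta_e,\eta_{h'})|\le3Y_{e,R},
\qquad
\sum_{h'}|\Cov_\nu(\varphi,\eta_{h'})|\le3(Y_{e,0}+Y_{h,0}).
\]
\item[(b)] We have $\E\exp(Y_N)\le(2/f)^{8|N|}$. Let $\nu$ be the conditional law under any $N$-perturbation that gives $x$ positive probability, and let $\nu'$ be that under its repair. Then
\[
\sum_{h\in E^*\setminus N}|\nu(\eta_h)-\nu'(\eta_h)|\le4|N|+3Y_N.
\]
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that the two models have the same parameters on the common edges, and that $U$ contains every free neighbor of a port. Exchange $\tau$ and $\tau'$ on $W\setminus S_U$. At every outside neighbor of this set we have $\tau=\tau'=\sigma$, so the exchange preserves $\nu\otimes\nu'$. It also preserves $W$, $S_U$ and the spins on $U$. If a common edge $h$ meets neither a port nor $S_U$, the exchange reverses the sign of $\eta_h(\tau)-\eta_h(\tau')$.

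Consequently, if the common edge $h$ meets no port and $\varphi$ is a $[0,1]$-valued function of the spins on $U$, then
\begin{equation}\label{eq:swap}
|\nu(\varphi\eta_h)-\nu(\varphi)\nu'(\eta_h)|\le(\nu\otimes\nu')(h\text{ meets }S_U).
\end{equation}
At most $3|S_U|$ edges meet $S_U$.

For (a), take $N=\emptyset$ and $\nu'=\nu$, and regard $e$ as the set of its endpoints. Define
\[
Y_{e,R}=\sup_p\,(\nu\otimes\nu)\big(|S_e|\,\mathbf 1\{|S_e|\ge R\}\big).
\]
The moment bound follows from Jensen's inequality, Lemma~\ref{lem:peierls}, and the inequality $\exp(s\mathbf 1\{s\ge R\})\le1+\exp(2s-R)$. If $h'$ meets $S_e$, then $|S_e|\ge d(e,h')$. So \eqref{eq:swap} gives the first bound. The second follows with $U=e\cup h$, since $S_{e\cup h}=S_e\cup S_h$.

For (b), let $U$ be the set of free neighbors of ports, so that $|U|\le4|N|$. Define $Y_N=\sup(\nu\otimes\nu')(|S_U|)$. Jensen's inequality and Lemma~\ref{lem:peierls} give the moment bound. The edges that meet a port contribute at most $4|N|$ to the sum, and we apply \eqref{eq:swap} with $\varphi=1$ to the others.
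\end{proof}

\end{document}
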